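# The Kolmogorov 4/5 law from two integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bedrossian, Coti Zelati, Punshon-Smith and Weber that weak anomalous dissipation implies the 4/3 and 4/5 laws for stationary martingale solutions of the 3D Navier–Stokes equations. For any divergence-free field, the averaged longitudinal structure function at scale $\ell$ is exactly $-\frac45\ell$ times the energy flux through a scalar filter with profile $(1-|y|^2)_+$. The theorem then follows from the one-dimensional Itô formula. The proof gives an explicit error bound, and it uses neither the energy inequality nor any moment above the second.

## 1. Setting and results

Consider
$$
du+(u\cdot\nabla u+\nabla p-\nu\Delta u)\,dt=\sum_k\sigma_ke_k\,d\beta_k,\qquad \operatorname{div}u=0\qquad\text{on }\mathbb T^3 .
$$
Let $H$ be the space of mean-zero, divergence-free $L^2$ fields, with norm $\|\cdot\|$. The $e_k$ form a real orthonormal basis of $H$ with $-\Delta e_k=\lambda_ke_k$, and the $\beta_k$ are independent Brownian motions. The constants $\sigma_k$ may vanish, do not depend on $\nu$, and satisfy
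$$
\varepsilon:=\tfrac12\sum_k\sigma_k^2<\infty .
$$
Summing over repeated spatial indices, put
$$
b(v,w)=\int_{\mathbb T^3}v^iv^j\,\partial_jw^i\,dx,\qquad\text{so that}\qquad |b(v,w)|\le\|v\|_{L^4}^2\|\nabla w\|. \tag{1}
$$

We use only the following properties of a *stationary martingale solution* $u$. All are part of its definition [1, Definition 2.2].

* The process $u$ is progressively measurable, with paths in $L^\infty(0,1;H)\cap L^2(0,1;H^1)$.
* The law of $u(t)$ does not depend on $t$.
* The coefficients $u_k=\langle u,e_k\rangle$ are continuous in time and satisfy the equation tested against $e_k$:
$$
du_k=\big(b(u,e_k)-\nu\lambda_ku_k\big)\,dt+\sigma_k\,d\beta_k. \tag{2}
$$

For a field $v$ and $\ell>0$, write $\delta v=v(x+\ell n)-v(x)$ and
$$
s_0(v,\ell)=\frac1{4\pi}\int_{\mathbb T^3}\!\int_{\mathbb S^2}|\delta v|^2\,\delta v\cdot n\;dn\,dx,\qquad
s_\parallel(v,\ell)=\frac1{4\pi}\int_{\mathbb T^3}\!\int_{\mathbb S^2}(\delta v\cdot n)^3\,dn\,dx,
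$$
where $dn$ is surface measure. Throughout, $\bullet$ stands for either $0$ or $\parallel$, and
$$
c_0=\tfrac43,\qquad c_\parallel=\tfrac45 .
$$
The structure functions are
$$
S_\bullet(\ell)=\mathbf E\int_0^1s_\bullet(u(t),\ell)\,dt .
$$
In [1] they are defined as $\mathbf E\,s_\bullet(u(0),\ell)$. Whenever that expectation exists, the two definitions agree by stationarity and Fubini's theorem. The existence of our version is part of what we prove.

**Theorem A** ([1, Theorem 1.3]). *Let $u^\nu$ be stationary martingale solutions with structure functions $S^\nu_\bullet$, and assume weak anomalous dissipation:*
$$
\lim_{\nu\to0}\nu\,\mathbf E\|u^\nu\|^2=0. \tag{WAD}
$$
*Then there is $\ell_D=\ell_D(\nu)\to0$ such that, for both $\bullet=0$ and $\bullet=\parallel$,*
$$
\lim_{\ell_I\to0}\ \limsup_{\nu\to0}\ \sup_{\ell\in[\ell_D,\ell_I]}\left|\frac{S^\nu_\bullet(\ell)}{\ell}+c_\bullet\,\varepsilon\right|=0. \tag{3}
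$$
*Any positive $\ell_D\to0$ with $\nu\mathbf E\|u^\nu\|^2=o(\ell_D^2)$ is admissible.*

We prove a stronger statement, valid at every viscosity and every scale.

**Theorem B.** *Let $u$ be a stationary martingale solution with $\mathbf E\|u\|^2<\infty$. For every $\ell>0$, the expectation $S_\bullet(\ell)$ exists and*
$$
\left|\frac{S_\bullet(\ell)}{c_\bullet\,\ell}+\varepsilon\right|\le\frac{6\,\nu\,\mathbf E\|u\|^2}{\ell^2}+\omega(\ell),
\qquad \omega(\ell):=\sum_k\sigma_k^2\min(1,\lambda_k\ell^2). \tag{4}
$$

*Proof of Theorem A from Theorem B.* On $[\ell_D,\ell_I]$ the right side of (4) is at most $6\nu\mathbf E\|u^\nu\|^2/\ell_D^2+\omega(\ell_I)$. The first term tends to $0$ with $\nu$ for any $\ell_D$ as in the statement, for example $\ell_D=\nu+(\nu\mathbf E\|u^\nu\|^2)^{1/4}$. The second does not depend on $\nu$, and it tends to $0$ with $\ell_I$ by dominated convergence. ∎

## 2. Previous work and what is new

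The 4/5 law is due to Kolmogorov [7]. Nie and Tanveer [9] replaced isotropy by spherical averaging. Theorem A is due to Bedrossian, Coti Zelati, Punshon-Smith and Weber [1]. The rigorous proofs of such laws for weak solutions that I know of follow two routes.

**The Kármán–Howarth–Monin route.** The proof in [1] has four stages.

1. It establishes third-moment bounds and $C^2$ regularity of the correlation tensor.
2. It derives a tensor-valued Kármán–Howarth–Monin relation by mollifying, cancelling the pressure, and passing to the limit.
3. It derives and integrates a distributional ODE in $\ell$ for $S_0$, and controls the viscous term by the energy inequality.
4. It derives a second ODE, coupling $S_\parallel$ to $S_0$, and inserts the 4/3 law.

The same relation underlies the local laws of Papathanasiou [11], the necessary and sufficient conditions of Dudley [4], and the results of Hofmanová, Pappalettera, Zhu and Zhu [6].

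**The local energy balance route.** Duchon and Robert [3] and Eyink [5] expressed the local energy defect through velocity increments. Novack [10] obtained exact balances with sharp spherical averages and deduced deterministic analogues of Theorem A. See also the recent survey of Drivas [2, §4]. This route gives local information, which we do not seek. For the 4/5 law, the argument in [10] tests the equation against longitudinal and transverse matrix kernels, treats the resulting pressure terms, and removes two regularizations of the kernels.

**The present proof.** We compute the structure function *before* using the equation. Two integrations by parts on the unit ball turn $s_\parallel$ into the nonlinearity tested against a *scalar* radial average of the velocity (Lemma 1). That average is diagonal in the basis $(e_k)$ and gains two derivatives (Lemma 2). It remains only to sum the energy balances of the single modes (2).

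As a result there is no tensor relation, pressure, removal of a mollifier, or ODE in $\ell$, and the two laws are proved simultaneously. The only tools beyond calculus and basic measure theory are Fourier series, the embedding $H^1\subset L^4$, and scalar Itô calculus.

The result is also stronger than that of [1]. No energy inequality or higher moment is used, and the viscous error $(\varepsilon\nu\mathbf E\|u\|^2/\ell^2)^{1/2}$ obtained there becomes $\nu\mathbf E\|u\|^2/\ell^2$.

**Antecedents.** The 4/3 half of Lemma 1 is the space-integrated Duchon–Robert identity for the ball kernel used in [10]. The 4/5 half can be viewed as a space-integrated, scalar form of the Eyink–Novack identities, where the weight $1-|y|^2$ arises as the transverse part of a matrix kernel. For isotropic turbulence, spectral formulas like (9) below are classical in physics; see McComb, Yoffe, Linkmann and Berera [8, eqs. (15), (23), (25)]. What I claim as new is the direct derivation and the resulting proof of Theorem B.

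## 3. The structure functions are filtered energy fluxes

Let $B\subset\mathbb R^3$ be the unit ball. Define two probability densities on $B$ and the corresponding averages of a periodic field:
$$
\rho_0(y)=\frac3{4\pi},\qquad \rho_\parallel(y)=\frac{15}{8\pi}\,(1-|y|^2),\qquad
K_\bullet v(x)=\int_B\rho_\bullet(y)\,v(x+\ell y)\,dy .
$$

**Lemma 1.** *For every divergence-free $v\in H^1(\mathbb T^3)$ and every $\ell>0$,*
$$
s_\bullet(v,\ell)=c_\bullet\,\ell\;b(v,K_\bullet v).
$$

*Proof.* Both sides are continuous on $H^1$, by (1) and the embedding $H^1\subset L^4$. So we may assume that $v$ is smooth.

Put $a=v(x)$ and $q=v(x+\ell n)$. The integrand of $s_\bullet$ is a homogeneous cubic polynomial in $(a,q)$. The measure-preserving map $(x,n)\mapsto(x+\ell n,-n)$ sends $(a,q,n)$ to $(q,a,-n)$. It therefore exchanges the part of degree $j$ in $q$ with the part of degree $3-j$, so these two parts have the same integral. The part of degree $0$ is odd in $n$ and integrates to zero. Hence $s_\bullet$ is twice the contribution of the part linear in $q$:
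$$
\begin{aligned}
s_0&=\frac1{2\pi}\int_{\mathbb T^3}\!\int_{\mathbb S^2}\Big(|a|^2\,q\cdot n+2(a\cdot q)(a\cdot n)\Big)\,dn\,dx,\\
s_\parallel&=\frac3{2\pi}\int_{\mathbb T^3}\!\int_{\mathbb S^2}(a\cdot n)^2\,q\cdot n\;dn\,dx .
\end{aligned} \tag{5}
$$

Now fix $x$. Then $a$ is a constant vector, and $q$ extends to the divergence-free field $q(y)=v(x+\ell y)$ on $B$. Set
$$
F(y)=a\cdot\nabla_y(a\cdot q)=\ell\,v^i(x)\,v^j(x)\,\partial_jv^i(x+\ell y).
$$
The divergence theorem gives
$$
\int_{\mathbb S^2}q\cdot n\,dn=0,\qquad \int_{\mathbb S^2}(a\cdot q)(a\cdot n)\,dn=\int_BF\,dy,
$$
and
$$
\int_{\mathbb S^2}(a\cdot n)^2\,q\cdot n\,dn=\int_B2(a\cdot y)(a\cdot q)\,dy=\int_B(1-|y|^2)\,F\,dy .
$$
In the last step we integrated by parts, using $2\,a\cdot y=-a\cdot\nabla(1-|y|^2)$.

Insert these identities in (5). Since $\int_{\mathbb T^3}\int_B\rho_\bullet F\,dy\,dx=\ell\,b(v,K_\bullet v)$, we obtain the claim with the constants
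$$
\frac1\pi\cdot\frac{4\pi}3=\frac43,\qquad \frac3{2\pi}\cdot\frac{8\pi}{15}=\frac45 .\qquad∎
$$

**Lemma 2.** *For either kernel, $K_\bullet e_k=m_ke_k$, where the real numbers $m_k=m_k(\ell)$ satisfy*
$$
|m_k|\le1,\qquad |1-m_k|\le2\min(1,\lambda_k\ell^2),\qquad \lambda_k|m_k|\le 6/\ell^2. \tag{6}
$$

*Proof.* The marginal of $\rho_\bullet$ in any direction is the probability density on $[-1,1]$ given by $g(z)=\frac34(1-z^2)$ for $\rho_0$, and by $g(z)=\frac{15}{16}(1-z^2)^2$ for $\rho_\parallel$. So $K_\bullet$ multiplies $e^{i\xi\cdot x}$ by $m(\ell|\xi|)$, where
$$
m(r)=\int_{-1}^1g(z)\cos(rz)\,dz .
$$
All frequencies of $e_k$ have $|\xi|^2=\lambda_k$, so $m_k=m(\ell\sqrt{\lambda_k})$.

The first two bounds follow from $|\cos\theta|\le1$ and $0\le1-\cos\theta\le2\min(1,\theta^2)$. For the third, integrate by parts twice, using $g(\pm1)=0$:
$$
r^2|m(r)|\le|g'(1)|+|g'(-1)|+\int_{-1}^1|g''|\,dz .
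$$
The right side equals $6$ for the first density and $10/\sqrt3<6$ for the second. ∎

## 4. Proof of Theorem B

Fix $\bullet$ and $\ell$, and write $K=K_\bullet$. Let
$$
E_k=\mathbf E\,u_k(t)^2,\qquad T_k=\int_0^1u_k\,b(u,e_k)\,dt .
$$
Thus $\sum_kE_k=\mathbf E\|u\|^2$, and $T_k$ is the energy that the nonlinearity transfers to mode $k$ in unit time.

**Step 1: one mode.** Itô's formula applied to (2) gives
$$
T_k=\tfrac12u_k(1)^2-\tfrac12u_k(0)^2+\nu\lambda_k\int_0^1u_k^2\,dt-\tfrac12\sigma_k^2-\sigma_k\int_0^1u_k\,d\beta_k .
$$
The last term has mean zero and variance $\sigma_k^2E_k$. Its $L^1(\Omega)$ norm is therefore at most $\frac12(\sigma_k^2+E_k)$. By stationarity,
$$
\mathbf E\,T_k=\nu\lambda_kE_k-\tfrac12\sigma_k^2,\qquad \mathbf E|T_k|\le(2+\nu\lambda_k)E_k+\sigma_k^2. \tag{7}
$$

**Step 2: summing along a path.** By (6) we have $\lambda_km_k^2\le6/\ell^2$, so (1) gives
$$
|b(u,Kw)|\le\sqrt6\,\ell^{-1}\|u\|_{L^4}^2\|w\|\qquad(w\in H).
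$$
Hence, for almost every $t$, the sums
$$
\sum_{k\le N}m_ku_k\,b(u,e_k)=b\Big(u,K\sum_{k\le N}u_ke_k\Big)
$$
converge to $b(u,Ku)$ and are bounded by $\sqrt6\,\ell^{-1}\|u\|_{L^4}^2\|u\|$. This bound is integrable in time, because the path lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$. By Lemma 1 and dominated convergence, almost surely
$$
\int_0^1s_\bullet(u(t),\ell)\,dt=c_\bullet\,\ell\sum_km_kT_k. \tag{8}
$$

**Step 3: taking expectations.** By (6) and (7),
$$
\sum_k|m_k|\,\mathbf E|T_k|\le(2+6\nu\ell^{-2})\,\mathbf E\|u\|^2+2\varepsilon<\infty .
$$
So (8) is integrable, and its expectation can be taken term by term. Adding $\varepsilon=\frac12\sum_k\sigma_k^2$ gives the exact formula
$$
\frac{S_\bullet(\ell)}{c_\bullet\,\ell}+\varepsilon=\nu\sum_k\lambda_km_kE_k+\frac12\sum_k(1-m_k)\,\sigma_k^2. \tag{9}
$$
By (6), the two terms on the right are bounded in absolute value by $6\nu\mathbf E\|u\|^2/\ell^2$ and $\omega(\ell)$ respectively. This proves Theorem B, and with it Theorem A. ∎

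## 5. A by-product: the converse

In [1, §1.5] it is conjectured that (WAD) is also necessary for the 4/5 law, at least under energy balance. Formula (9) gives this in a few lines. The statement is closely related to the case $\varepsilon^*=\varepsilon$ of Dudley's spectral characterization [4], and I claim no priority for it.

**Corollary.** *Let $u^\nu$ be stationary martingale solutions satisfying the energy inequality $\nu\mathbf E\|\nabla u^\nu\|^2\le\varepsilon$. If either of the two laws (3) holds with some $\ell_D\to0$, then (WAD) holds.*

*Proof.* Put $d_k^\nu=\nu\lambda_k\mathbf E(u^\nu_k)^2\ge0$, so that $\sum_kd^\nu_k\le\varepsilon$. Every sequence $\nu\to0$ has a subsequence along which $d_k^\nu\to d_k$ for all $k$. Then $\sum_kd_k\le\varepsilon$, and $\sum_k\theta_kd_k^\nu\to\sum_k\theta_kd_k$ for every sequence $\theta_k\to0$.

Fix $\ell$ and take $\theta_k=m_k(\ell)$, which tends to $0$ by (6). Along the subsequence, the right side of (9) converges to
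$$
\sum_km_k(\ell)\,d_k+\frac12\sum_k\big(1-m_k(\ell)\big)\sigma_k^2 .
$$
As $\ell\to0$, this expression tends to $\sum_kd_k$ by dominated convergence, and it tends to $0$ by (3). So every $d_k$ vanishes.

Taking $\theta_k=1/\lambda_k$ now gives $\nu\mathbf E\|u^\nu\|^2=\sum_kd_k^\nu/\lambda_k\to0$ along the subsequence. Since the original sequence was arbitrary, (WAD) follows. ∎
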